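\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lat}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\conv}{conv}
\DeclarePairedDelimiter\inner{\langle}{\rangle}

\title{An elementary proof of the reverse Minkowski theorem\\ for integral lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the bounds of Regev and Stephens-Davidowitz on the number of short vectors in an integral lattice $\lat \subset \R^n$. For constant $k$, their proof rests on a Ramsey-theoretic result about spherical codes. Ours uses only convexity and the pigeonhole principle, and gives the stronger bound
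\[
  |\{\vec{y} \in \lat \ : \ \|\vec{y}\|^2 \leq k\}| \leq (2n)^k + O(n^{k-1}) \; .
\]
One further step yields the optimal leading term $(2n)^k/k!$.
\end{abstract}

\section{Introduction}

A lattice $\lat \subset \R^n$ is \emph{integral} if the inner product of any two of its vectors is an integer. We write $N_{=k}(\lat)$ for the number of $\vec{y} \in \lat$ with $\|\vec{y}\|^2 = k$, and $N_{\leq k}(\lat)$ for the number with $\|\vec{y}\|^2 \leq k$. The basic example is $\Z^n$, which has $N_{=k}(\Z^n) \geq 2^k \binom{n}{k}$. Regev and Stephens-Davidowitz showed that no integral lattice has many more short vectors than this.

\begin{theorem}[\cite{RS23}]
\label{thm:main}
Let $\lat \subset \R^n$ be an integral lattice and let $k$ be a positive integer. Then
\begin{align}
  N_{\leq k}(\lat) &\leq 2\binom{n+2k-1}{2k-1} - 1 \; , \label{eq:ball}\\
  N_{=k}(\lat) &\leq 2\binom{n+2k-2}{2k-1} \; . \label{eq:sphere}
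\end{align}
If $k$ is constant, then also
\begin{equation}
  \label{eq:const}
  N_{\leq k}(\lat) \leq 2^k (k-1)! \cdot n^k + o(n^k) \; ,
\end{equation}
where the error term does not depend on $\lat$.
\end{theorem}

The proof in~\cite{RS23} quotes two results on spherical codes. Eqs.~\eqref{eq:ball} and~\eqref{eq:sphere} come from a bound of Delsarte, Goethals, and Seidel~\cite{DGS75}. Koornwinder's proof of that bound~\cite{Koo76} takes a few lines, and we simply include it. Nearly all of the difficulty lies in Eq.~\eqref{eq:const}, which comes from a theorem of Balla, Dr\"axler, Keevash, and Sudakov~\cite[Theorem 1.4]{BDKS18}.

Our contribution is a direct proof of Eq.~\eqref{eq:const} that uses no outside results. It removes the factorial and improves the error term: for constant $k$,
\begin{equation}
  \label{eq:new}
  N_{\leq k}(\lat) \leq (2n)^k + O(n^{k-1}) \; .
\end{equation}

The idea is visible in $\Z^n$. Take $\vec{x} = \vec{e}_1 + \cdots + \vec{e}_k$, and consider the vectors $\vec{y}$ of squared length $k$. Those orthogonal to $\vec{x}$ are handled by induction on the dimension. Each of the others satisfies $\inner{\vec{y}, \vec{z}} \geq 1$ for one of the $2k$ vectors $\vec{z} = \pm\vec{e}_1, \ldots, \pm\vec{e}_k$, and this condition essentially reduces $k$ to $k-1$. So each dimension contributes about $2k(2n)^{k-1}$ vectors, for a total of about $(2n)^k$. A general lattice has no coordinate vectors, but a five-line argument (Lemma~\ref{lem:round}) produces good enough substitutes.

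The same lemma also determines the best constant. The next result is not needed for Theorem~\ref{thm:main}, and we prove it separately in Section~\ref{sec:tight}.

\begin{theorem}
\label{thm:tight}
For constant $k$, every integral lattice $\lat \subset \R^n$ satisfies
\[
  N_{\leq k}(\lat) \leq (2n)^k/k! + O(n^{k-1}) \; .
\]
\end{theorem}

Thus $\Z^n$ is extremal up to lower-order terms. This was shown for $k \leq 2$ in~\cite{RS23}, using the classification of root systems when $k=2$. We are not aware of an earlier proof for larger $k$.

\subsection{Some context: reverse Minkowski theorems and spherical codes}

Minkowski's theorem finds short vectors in a lattice of small determinant. A \emph{reverse} Minkowski theorem bounds their number when no sublattice has determinant less than one, as is the case for integral lattices. A general theorem of this kind was conjectured by Dadush and proved in~\cite{RS24}. Letwin, Reis, and Rothvoss~\cite{LRR26} recently gave a new proof, which yields $N_{\leq k}(\lat) \leq (2n)^{O(k)}$ but not the exponent $k$. Kominers~\cite{Kom26} has classified the cases of equality in Eq.~\eqref{eq:sphere}.

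The only earlier route to the exponent $k$ that we know of goes through the work on spherical codes of Bukh~\cite{Buk16}, Keevash and Sudakov~\cite{KS16}, and Balla et al.~\cite{BDKS18}. The proof in~\cite{BDKS18} finds large cliques with Ramsey's theorem, controls how the other vectors attach to them, projects onto their orthogonal complements, and uses a spectral rank inequality, all within an induction over codes with perturbed angles. It applies to arbitrary fixed angles, whereas we treat only integer inner products. We keep from these works the plan of sorting vectors by their inner product with a fixed vector and inducting. Our proof of Theorem~\ref{thm:main} needs none of the four steps just listed.

Two other ingredients have precedents. Lemma~\ref{lem:round} is a density-increment argument. Goh and Hatami~\cite[Sections 3 and 5]{GH25} use a closely related fact, with averages in place of our shortest vectors, and prove it via the Littlestone dimension. The averaging that ends the proof of Claim~\ref{clm:peel} is the classical argument for bounding obtuse sets of vectors~\cite{Ran55}.

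\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Fix $\lat$ and $k$, and let $X := \{\vec{y} \in \lat : \|\vec{y}\|^2 = k\}$. Inner products of points of $X$ are integers between $-k$ and $k$, and $\inner{\vec{x}, \vec{y}} = \pm k$ only when $\vec{y} = \pm\vec{x}$.

\subsection{The bounds for all $k$}

Following~\cite{Koo76}, we associate with each $\vec{x} \in X$ the polynomial
\[
  p_{\vec{x}}(\vec{v}) := \inner{\vec{x}, \vec{v}} \prod_{j=1}^{k-1} \big(k \inner{\vec{x}, \vec{v}}^2 - j^2 \|\vec{v}\|^2\big) \; .
\]
It is homogeneous of degree $2k-1$, it is non-zero at $\vec{x}$, and it vanishes on $X \setminus \{\pm\vec{x}\}$. Choosing one point from each pair $\pm\vec{x}$ therefore gives $|X|/2$ linearly independent polynomials. There are $\binom{n+2k-2}{2k-1}$ monomials of degree $2k-1$, so Eq.~\eqref{eq:sphere} follows. Summing over the squared lengths $1, \ldots, k$, we see that $(N_{\leq k}(\lat)-1)/2$ is at most the number of non-constant monomials of degree at most $2k-1$. That number is $\binom{n+2k-1}{2k-1}-1$, which gives Eq.~\eqref{eq:ball}.

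\subsection{The bound for constant $k$}

For non-empty $S \subseteq X$, let $\vec{z}_S$ be the shortest vector in the convex hull $\conv(S)$, and call $h(S) := \|\vec{z}_S\|^2 \in [0,k]$ the \emph{height} of $S$. We set $h(\emptyset) := \infty$. Passing to a subset cannot decrease the height. For example, in $\Z^n$, fixing $i$ coordinates to be $1$ leaves a set of height $i$ with on the order of $n^{k-i}$ points.

We need two standard facts. Moving from $\vec{z}_S$ towards another point of $\conv(S)$ cannot shorten it, so
\begin{equation}
  \label{eq:closest}
  \inner{\vec{y}, \vec{z}_S} \geq h(S) \qquad \text{for all } \vec{y} \in \conv(S) \; .
\end{equation}
Equality holds for some $\vec{y} \in S$, because $\vec{z}_S$ is an average of points of $S$. Also, expanding $\|\vec{z}_S - \vec{w}\|^2 \geq 0$ shows that for any $\vec{w} \in \R^n$,
\begin{equation}
  \label{eq:test}
  \inner{\vec{y}, \vec{w}} \geq b \text{ for all } \vec{y} \in S \quad \Longrightarrow \quad h(S) \geq 2b - \|\vec{w}\|^2 \; .
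\end{equation}

\begin{lemma}
\label{lem:round}
For every $\eps > 0$ there is a $C = C(k,\eps)$ such that every non-empty $S \subseteq X$ has a subset $A$ with $|A| \geq |S|/C$ for which $\inner{\vec{x}, \vec{z}_A}$ is within $\eps$ of an integer for all $\vec{x} \in X$.
\end{lemma}
\begin{proof}
Let $K := (2k+1)^{k/\eps^2}$, and choose a non-empty $A \subseteq S$ that maximizes $|A| \cdot K^{h(A)}$. Then $|A| \geq |S|/K^k$, so we can take $C := K^k$. Given $\vec{x} \in X$, the function $\inner{\vec{x}, \cdot}$ is constant on some $B \subseteq A$ with $|B| \geq |A|/(2k+1)$, and $\inner{\vec{x}, \vec{z}_B}$ is then an integer. By Eq.~\eqref{eq:closest} and the maximality of $A$,
\[
  \|\vec{z}_B - \vec{z}_A\|^2 \leq h(B) - h(A) \leq \log_K(2k+1) = \eps^2/k \; .
\]
Hence $|\inner{\vec{x}, \vec{z}_A} - \inner{\vec{x}, \vec{z}_B}| \leq \eps$ by Cauchy--Schwarz.
\end{proof}

Let $M(t,d)$ be the largest size of a subset of $X$ with height at least $t$ and affine dimension at most $d$, so that $|X| = M(0,n)$. We prove two recurrences for $M$. The first rounds the height up to nearly an integer, and the second moves it past that integer.

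\begin{claim}[Peeling]
\label{clm:peel}
Let $i \geq 0$ and $m \geq 1$ be integers, let $\eps > 0$, and let $t > i - 1 + \frac{1}{m+1} + \eps$. Then, with $C$ as in Lemma~\ref{lem:round},
\[
  M(t,d) \leq m \cdot M(i-3\eps, d) + C \cdot M(i+\eps, d) \; .
\]
\end{claim}
\begin{proof}
Let $S$ have height at least $t$ and dimension at most $d$. We delete points from $S$ in rounds, for as long as more than $C \cdot M(i+\eps,d)$ remain. In round $a$, apply Lemma~\ref{lem:round} to the remaining points and put $\vec{z}_a := \vec{z}_A$. Since $|A| > M(i+\eps,d)$, we have $\|\vec{z}_a\|^2 < i + \eps$. Now delete every remaining $\vec{y}$ with $\inner{\vec{y}, \vec{z}_a} \geq i - \eps$. By Eq.~\eqref{eq:test}, these points form a set of height at least $i - 3\eps$, so there are at most $M(i-3\eps,d)$ of them.

It suffices to show that there are at most $m$ rounds. For each $\vec{y}$ that survives round $a$, the number $\inner{\vec{y}, \vec{z}_a}$ is less than $i - \eps$ and within $\eps$ of an integer, so it is at most $i-1+\eps$. Therefore $\inner{\vec{z}_b, \vec{z}_a} \leq i-1+\eps$ for every later round $b$. If there were $m+1$ rounds, the average of $\vec{z}_1, \ldots, \vec{z}_{m+1}$ would be a point of $\conv(S)$ with squared length at most
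\[
  \frac{(i+\eps) + m(i-1+\eps)}{m+1} = i - 1 + \frac{1}{m+1} + \eps < t \; ,
\]
contradicting $h(S) \geq t$.
\end{proof}

\begin{claim}[Slicing]
\label{clm:slice}
Let $0 \leq i < k$ be an integer and let $j := k-i$. For all $\delta > 0$ and $d \geq 1$,
\[
  M(i-\delta, d) \leq M(i-\delta, d-1) + 2 M(i + 1/j - 4\delta, d) \; .
\]
\end{claim}
\begin{proof}
Let $S \neq \emptyset$ have dimension at most $d$ and height $i + \theta$, where $\theta \geq -\delta$. Choose $\vec{x} \in S$ attaining equality in Eq.~\eqref{eq:closest}, so that $\vec{x} - \vec{z}_S$ is orthogonal to $\vec{z}_S$. The points $\vec{y} \in S$ with $\inner{\vec{x}, \vec{y}} = i$ lie in a hyperplane that misses $\vec{x}$, so there are at most $M(i-\delta,d-1)$ of them.

By integrality, every other $\vec{y} \in S$ satisfies $\lambda(\inner{\vec{x}, \vec{y}} - i) \geq 1/j$ for one of the two values $\lambda = \pm 1/j$. Fix $\lambda$ and let $\vec{w} := (1-\lambda)\vec{z}_S + \lambda\vec{x}$. For the corresponding points $\vec{y}$, Eq.~\eqref{eq:closest} and Pythagoras give
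\[
  \inner{\vec{y}, \vec{w}} \geq i + 1/j + (1-\lambda)\theta
  \qquad \text{and} \qquad
  \|\vec{w}\|^2 = i + \theta + \lambda^2(j-\theta) = i + 1/j + (1-\lambda^2)\theta \; .
\]
By Eq.~\eqref{eq:test}, these points form a set of height at least $i + 1/j + (1-\lambda)^2\theta \geq i + 1/j - 4\delta$.
\end{proof}

We now show by downward induction on $i = k, \ldots, 0$ that, with $j := k-i$,
\begin{equation}
  \label{eq:induction}
  M(t,d) \leq m (2d)^j + O(d^{j-1}) \qquad \text{for all integers } m, d \geq 1 \text{ and all } t > i - 1 + \tfrac{1}{m+1} \; .
\end{equation}
Here the implied constant depends only on $k$, $m$, and $t$, and the error term is understood to be zero when $j = 0$. By Claim~\ref{clm:peel}, it is enough to show that for every sufficiently small $\eps > 0$,
\begin{equation}
  \label{eq:two}
  M(i+\eps, d) = O(d^{j-1}) \qquad \text{and} \qquad M(i-3\eps, d) \leq (2d)^j + O(d^{j-1}) \; .
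\end{equation}

For $i = k$, we have $M(k+\eps,d) = 0$. We also have $M(k-3\eps,d) \leq 1$, since the midpoint of two distinct points of $X$ has squared length at most $k - 1/2$.

For $i < k$, the first bound in Eq.~\eqref{eq:two} is the induction hypothesis with $m > 1/\eps$. For the second, take $\eps$ so small that $1/j - 12\eps > 1/(j+1)$. Claim~\ref{clm:slice} with $\delta = 3\eps$ and the induction hypothesis with $m = j$ give
\[
  M(i-3\eps, d) - M(i-3\eps, d-1) \leq 2j(2d)^{j-1} + O(d^{j-2}) \; ,
\]
with no error term if $j = 1$. Summing over $d$, starting from $M(i-3\eps,0) \leq 1$, completes the induction.

Finally, Eq.~\eqref{eq:induction} with $i = t = 0$ and $m = 1$ says that $N_{=k}(\lat) \leq (2n)^k + O(n^{k-1})$. The smaller squared lengths thus contribute $O(n^{k-1})$ points in total. This proves Eq.~\eqref{eq:new}, and with it Eq.~\eqref{eq:const} and Theorem~\ref{thm:main}. \qed

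\section{A tight bound for constant $k$}
\label{sec:tight}

To prove Theorem~\ref{thm:tight}, we replace slicing by a standard trace inequality, which is also used in~\cite{BDKS18}. Write $M(t) := M(t,n)$.

\begin{claim}
\label{clm:trace}
Let $0 \leq i < k$ be an integer and let $j := k-i$. For every sufficiently small constant $\eps > 0$,
\[
  M(i-\eps) \leq \frac{2(n+1)}{j} \cdot M(i+1-3\eps) + O(n^{j-1}) \; .
\]
\end{claim}

Applying the claim for $i = 0, \ldots, k-1$, with $3^i\eps$ in place of $\eps$, and using $M(k - 3^k\eps) \leq 1$, we get $|X| \leq (2n+2)^k/k! + O(n^{k-1})$. Theorem~\ref{thm:tight} follows.

\begin{proof}[Proof of Claim~\ref{clm:trace}]
Let $h(S) \geq i - \eps$ and $\vec{z} := \vec{z}_S$. By Eq.~\eqref{eq:two}, sets of height at least $i+\eps$ have $O(n^{j-1})$ points. So we may assume that $h(S) < i + \eps$, and by Eq.~\eqref{eq:test} we may discard the points with $\inner{\vec{y}, \vec{z}} \geq i+\eps$. Let $T$ be what is left, and put $g(\vec{u},\vec{v}) := \inner{\vec{u},\vec{v}} - i$. For $\vec{u}, \vec{v} \in \conv(T)$, each of $\inner{\vec{u},\vec{z}}$, $\inner{\vec{v},\vec{z}}$, and $\|\vec{z}\|^2$ is within $\eps$ of $i$, so
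\begin{equation}
  \label{eq:approx}
  |g(\vec{u},\vec{v}) - \inner{\vec{u}-\vec{z}, \vec{v}-\vec{z}}| \leq 3\eps \; .
\end{equation}

The symmetric matrix $(g(\vec{x},\vec{y}))_{\vec{x},\vec{y} \in T}$ has trace $j|T|$ and rank at most $n+1$. Applying Cauchy--Schwarz to its eigenvalues gives $j^2|T|^2 \leq (n+1) \sum_{\vec{x},\vec{y} \in T} g(\vec{x},\vec{y})^2$. Since $n \cdot M(i+1+\eps) = O(n^{j-1})$, it suffices to show that for each $\vec{x} \in T$ and each sign $\sigma = \pm 1$,
\begin{equation}
  \label{eq:row}
  \sum_{\vec{y} \in T \,:\, \sigma g(\vec{x},\vec{y}) > 0} g(\vec{x},\vec{y})^2 \leq j \cdot M(i+1-3\eps) + O(M(i+1+\eps)) \; .
\end{equation}

Call $\sigma g(\vec{x},\vec{y}) \in \{1, \ldots, 2k\}$ the \emph{level} of a point $\vec{y}$ in this sum. We delete these points as follows, always looking at the highest level $\ell$ that remains. If it has at most $C \cdot M(i+1+\eps)$ points, delete them all. This happens at most $2k$ times and accounts for the error term in Eq.~\eqref{eq:row}. Otherwise, begin a new round $a$: set $\ell_a := \ell$, apply Lemma~\ref{lem:round} to the remaining points of level $\ell$ to obtain $\vec{z}_a$, and delete every remaining $\vec{y}$, of any level, with $\inner{\vec{y},\vec{z}_a} \geq i+1-\eps$.

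As in Claim~\ref{clm:peel}, round $a$ deletes at most $M(i+1-3\eps)$ points, each contributing at most $\ell_a^2$ to the sum, and we have $g(\vec{z}_a,\vec{z}_a) \leq 1+\eps$ and $g(\vec{z}_a,\vec{z}_b) \leq \eps$ for $a \neq b$. Moreover, $\sigma g(\vec{x},\vec{z}_a) = \ell_a$ and $g(\vec{x},\vec{x}) = j$. Let $Q := \sum_a \ell_a^2$, summed over the rounds so far. By Eq.~\eqref{eq:approx},
\[
  0 \leq \Big\| \sigma(\vec{x}-\vec{z}) - \sum_a \ell_a(\vec{z}_a - \vec{z}) \Big\|^2
  \leq j - 2Q + Q + 4\eps\Big(1 + \sum_a \ell_a\Big)^2 \leq j - Q + 4\eps(1+Q)^2 \; .
\]
For small $\eps$, this rules out $j+1 \leq Q \leq j + 4k^2$. Each round increases the integer $Q$ by at least $1$ and at most $4k^2$. So the process ends with $Q \leq j$, which proves Eq.~\eqref{eq:row}.
\end{proof}

\section{Open questions}

Is $N_{\leq k}(\lat) \leq N_{\leq k}(\Z^n)$ for every integral lattice $\lat \subset \R^n$ once $n$ is large in terms of $k$? This holds for $k \leq 2$~\cite{RS23}, and Theorem~\ref{thm:tight} proves it up to an additive $O(n^{k-1})$.

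The constant in Lemma~\ref{lem:round} grows quickly with $k$, so our bounds are useful only when $n$ is much larger than $k$. A version that is uniform in $k$ would bear on the question, raised in~\cite{RS23}, of whether $\Z^n$ maximizes the Gaussian mass $\sum_{\vec{y} \in \lat} \exp(-\tau\|\vec{y}\|^2)$ among integral lattices for every $\tau > 0$.

\begin{thebibliography}{BDKS18}

\bibitem[BDKS18]{BDKS18}
I.~Balla, F.~Dr\"axler, P.~Keevash, and B.~Sudakov.
Equiangular lines and spherical codes in Euclidean space.
\emph{Invent. Math.}, 211:179--212, 2018.

\bibitem[Buk16]{Buk16}
B.~Bukh.
Bounds on equiangular lines and on related spherical codes.
\emph{SIAM J. Discrete Math.}, 30:549--554, 2016.

\bibitem[DGS75]{DGS75}
P.~Delsarte, J.~M. Goethals, and J.~J. Seidel.
Bounds for systems of lines, and Jacobi polynomials.
\emph{Philips Res. Rep.}, 30:91--105, 1975.

\bibitem[GH25]{GH25}
M.~K. Goh and H.~Hatami.
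Block complexity and idempotent Schur multipliers.
arXiv:2506.21752, 2025.

\bibitem[Kom26]{Kom26}
S.~D. Kominers.
Equality in a reverse Minkowski shell bound for integral lattices via spherical designs.
arXiv:2605.25126, 2026.

\bibitem[Koo76]{Koo76}
T.~H. Koornwinder.
A note on the absolute bound for systems of lines.
\emph{Indag. Math.}, 38:152--153, 1976.

\bibitem[KS16]{KS16}
P.~Keevash and B.~Sudakov.
Bounds for spherical codes.
arXiv:1602.07645, 2016.

\bibitem[LRR26]{LRR26}
B.~Letwin, V.~Reis, and T.~Rothvoss.
Strongly log-concave measures and lattices.
arXiv:2610.29238, 2026.

\bibitem[Ran55]{Ran55}
R.~A. Rankin.
The closest packing of spherical caps in $n$ dimensions.
\emph{Proc. Glasgow Math. Assoc.}, 2:139--144, 1955.

\bibitem[RS23]{RS23}
O.~Regev and N.~Stephens-Davidowitz.
A simple proof of a reverse Minkowski theorem for integral lattices.
arXiv:2306.03697, 2023.

\bibitem[RS24]{RS24}
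O.~Regev and N.~Stephens-Davidowitz.
A reverse Minkowski theorem.
\emph{Ann. of Math.}, 199:1--49, 2024.

\end{thebibliography}

\end{document}
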